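\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\logcrys}{\text{\rm log-crys}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prop-def}[thm]{Proposition-Definition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

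\begin{document}
\title[De Rham-Witt cohomology for arbitrary log smooth morphisms]
{On relative de Rham-Witt cohomology for arbitrary log smooth morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Matsuue's relative log de Rham-Witt complex of any log smooth
morphism of fine log schemes, over any base on which $p$ is nilpotent, computes
the log crystalline cohomology of a canonical and explicit crystal of algebras.
The morphism need not be integral, saturated or of Cartier type.
When it is of Cartier type, the crystal is the structure sheaf.
For integral morphisms of fs log schemes we deduce a criterion, in terms of the
de Rham cohomology of the fibres, for the hypercohomology of the complex to be
the log crystalline cohomology with constant coefficients.
The criterion covers families with non-reduced fibres for which the comparison
fails at the level of sheaves.
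\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Illusie \cite{Il} showed that the crystalline cohomology of a smooth scheme over
a perfect base of characteristic $p$ is computed by its de Rham-Witt complex.
Langer and Zink \cite{LZ} obtained the same result over every base on which $p$
is nilpotent. In logarithmic geometry, Hyodo and Kato \cite{HK} treated log
smooth log schemes of Cartier type over a perfect field.

Matsuue \cite{Ma} attached a complex $W_m\Lambda^\bullet_{X/Y}$ to a morphism
$X\to Y$ of fine log schemes on which $p$ is nilpotent. He constructed a morphism
\begin{equation}\label{eq:matsuue}
 \bR u_{m*}\cO_m\longrightarrow W_m\Lambda^\bullet_{X/Y}
\end{equation}
from the log crystalline complex of $X/W_m(Y)$, and proved that it is an
isomorphism for smooth schemes with normal crossing divisor and for semistable
log schemes (\cite{Ma} Theorems 7.2, 7.9). Hirayama and Shiho \cite{HS} extended
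this to saturated log smooth morphisms of fs log schemes, provided that $Y$ is
locally strict and smooth over $\Spec(R[P]/JR[P],P)$ for a radical ideal $J$ of
a suitable chart $P$.

All these morphisms are of Cartier type, and \eqref{eq:matsuue} is not an
isomorphism in general. For example, let $p$ be odd and let
$X=\Spec k[s]/(s^2)$ be the log \'etale double cover of the standard log point.
Its crystalline cohomology over $W_2(k)$ is $W_2(k)[s]/(s^2)$, and
\eqref{eq:matsuue} sends the nonzero class $ps$ to $p[s]=V[s^p]=0$.

In this paper we determine what $W_m\Lambda^\bullet_{X/Y}$ computes for
\emph{every} log smooth morphism of fine log schemes with $p$ nilpotent on $Y$.
We construct a canonical quasi-coherent crystal of $\cO_m$-algebras $\cE_m$ and,
for each flat quasi-coherent crystal $E$, a canonical isomorphism
\begin{equation}\label{eq:main}
 \bR u_{m*}(E\otimes\cE_m)\xrightarrow{\ \sim\ }
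 E_{W_m(X)}\otimes_{W_m(\cO_X)}W_m\Lambda^\bullet_{X/Y}
\end{equation}
(Theorem \ref{thm:main}). Under this isomorphism, \eqref{eq:matsuue} is the map
induced by the unit $\cO_m\to\cE_m$. On a chart $P\to Q$ over a ring $R$, the
crystal $\cE_m$ is given by the algebra
\[
 \bigoplus_{a\in Q^\gp/P^\gp}\ \sum_{u=0}^{m-1}p^uV^u(S_{m-u,p^ua})
 \ \subset\ W_m\bigl(R\otimes_{\bZ[P]}\bZ[Q]\bigr),
\]
where $S_{n,a}$ is the part of degree $a$ of $W_n(R)\otimes_{\bZ[P]}\bZ[Q]$,
mapped to the Witt vectors by Teichm\"uller lifts.
If $X\to Y$ is of Cartier type, then $\cE_m=\cO_m$. So the theorems of Matsuue
and Hirayama-Shiho are special cases of \eqref{eq:main}, and the condition on
$Y$ in the latter is unnecessary.

The isomorphism \eqref{eq:main} also gives global results when
\eqref{eq:matsuue} is not an isomorphism. Let $X\to Y$ be a quasi-compact,
integral and log smooth morphism of fs log schemes, with $Y$ Noetherian, affine
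and endowed with a chart. We prove that
\begin{equation}\label{eq:global}
 H^*_{\logcrys}(X/W_m(Y))\longrightarrow
 \mathbb{H}^*(X,W_m\Lambda^\bullet_{X/Y})
\end{equation}
is bijective for all $m$ if the log de Rham cohomology of the geometric fibres
is unchanged by saturated Kummer base change (Theorem \ref{thm:global}).
This holds for all log blow-ups of semistable log schemes, whatever the
multiplicities of their components. The condition is necessary in two senses.
Over any such base it is equivalent to the bijectivity of \eqref{eq:global} for
all Kummer base changes of the geometric fibres. If $Y$ is smooth over a toric
base, or is normal of characteristic $p$ with generically trivial log structure,
it is equivalent to the bijectivity of \eqref{eq:global} for $X/Y$ itself.
We do not know whether this second equivalence holds over a log point.

The proofs rest on a closed formula for the log de Rham-Witt complex of an
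arbitrary toric chart (Theorem \ref{thm:structure}). It takes the place of the
basic Witt differentials of \cite{LZ} and \cite{Ma}. Several of its ingredients
come from earlier work. The separation of integral and fractional weights is due
to Deligne and Illusie \cite{Il}. The use of ghost components over a torsion
free cover of the base ring is taken from \cite{LZ} and \cite{Ma}. Hirayama and
Shiho \cite{HS} already obtained weight decompositions for saturated morphisms
by writing the relative complex as a quotient of an absolute one.

The paper is arranged as follows. In \S\ref{sect:prelim} we collect the facts we
quote. In \S\ref{sect:witt} we study graded Witt vectors of monoid algebras. In
\S\ref{sect:toric} we compute the log de Rham-Witt complex of a toric chart and
prove a Poincar\'e lemma for it. In \S\ref{sect:crystal} we construct $\cE_m$,
and in \S\ref{sect:comparison} we prove \eqref{eq:main}. In \S\ref{sect:global}
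we study \eqref{eq:global}.

We mention some related constructions. Yao \cite{Ya} defined a saturated log de
Rham-Witt complex over a perfect field, and a variant is used by Binda and Saito
\cite{BS}. Their crystalline comparisons also assume Cartier type. The crystals
of \S\ref{sect:crystal} are modelled on quasi-coherent sheaves on Olsson's stack
of log structures \cite{Ol}. The gradings in \S\ref{sect:global} are those of
parabolic sheaves \cite{BV}, and the idea of making a morphism saturated by a
Kummer base change is borrowed from \cite{Ts} and \cite{IKN}.

\subsection*{Notations}
The letter $p$ denotes a fixed prime. Rings of coefficients are
$\bZ_{(p)}$-algebras, monoids are commutative and integral, and log schemes are
fine and separated, as in \cite{Ma}. We write $\cM_X$ for the log structure of
$X$, $[\ ]$ for Teichm\"uller lifts and $\pi$ for restriction maps. The Witt
scheme $W_m(Y)$ carries the Teichm\"uller log structure and the canonical
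pd-structure on $VW_{m-1}(\cO_Y)$. We write $\ext L$ for the exterior algebra of
a $\bZ_{(p)}$-module $L$.

\section{Preliminaries}\label{sect:prelim}

\subsection{Monoids and charts}
Let $\alpha:P\to R$ be a pre-log ring and put $H=P^\gp$. We do not require $P$
to be finitely generated unless we say so.

\begin{defn}
(1) A \emph{$P$-monoid} is a monoid $Q$ with an injective homomorphism $P\to Q$.
We put $A(Q)=Q^\gp/H$. We write $\bar q$ for the class of $q\in Q$ in $A(Q)$,
and $Q_a$ for the fibre of $Q$ over $a\in A(Q)$.

(2) A $P$-monoid $Q$ is \emph{integral over $P$} if any two elements of a fibre
lie in a common subset $q+P$ with $q\in Q$. It is \emph{of Cartier type over $P$}
if, in addition, $Q_{pa}=pQ_a+P$ for all $a\in A(Q)$.

(3) A homomorphism $Q\to Q'$ is \emph{strict} if
$Q/Q^\times\to Q'/Q'^\times$ is bijective.
\end{defn}

If $Q$ is integral over $P$, each nonempty fibre is a filtered union of sets
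$q+P$, so $\bZ[Q]$ is flat over $\bZ[P]$. For any $P$-monoid $Q$ we put
\[
 S_m=S_m(Q)=W_m(R)\otimes_{\bZ[P]}\bZ[Q]=\bigoplus_{a\in A(Q)}S_{m,a},
 \qquad S=S_1,
\]
where $c\in P$ acts on $W_m(R)$ by $[\alpha(c)]$. Let $t^q$ be the monomial of
$q\in Q$. We have ring homomorphisms
\[
 F:S_{m+1}\to S_m,\quad \xi t^q\mapsto F(\xi)t^{pq},\qquad
 \delta:S_m\to W_m(S),\quad \xi t^q\mapsto \xi[t^q],
\]
and $F\delta=\delta F$.

Let $f:X\to Y$ be log smooth, with $p$ nilpotent on $Y$. A \emph{toric chart} of
$f$ consists of a strict \'etale morphism $\Spec(R,P)\to Y$ with $P$ fine, a
fine $P$-monoid $Q$ such that $A(Q)$ has no $p$-torsion, an affine $U$ which is
strict \'etale over $X$, and a strict \'etale $Y$-morphism $U\to\Spec(S,Q)$.
Toric charts cover $X$, and $(R,P)$ can be prescribed (\cite{Ka} Theorem (3.5),
\cite{Og} Theorem IV.3.3.1).

After localizing, we may assume that the elements of $P$ and $Q$ which are
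invertible at a given point $x\in U$ are units. We then call the chart
\emph{local at $x$}. The morphism $f$ is integral, resp.\ its reduction modulo
$p$ is of Cartier type, in the sense of \cite{Ka} \S4 if and only if $Q$ has the
same property over $P$ in local charts. For integrality this is \cite{Ka} (4.1).
For Cartier type, note that the relative Frobenius has the chart
$Q\oplus_{P,p}P\to Q$, which is injective with image $pQ+P$. It is exact if and
only if $Q\cap(pQ^\gp+H)=pQ+P$. In this case we simply say that $f$ is of
Cartier type. Saturated log smooth morphisms of fs log schemes are of Cartier
type (\cite{Ts}).

\subsection{Log de Rham-Witt complex}\label{subsect:drw}
For a morphism $(R,P)\to(S,Q)$ of fine pre-log rings,
$\{W_m\Lambda^\bullet_{(S,Q)/(R,P)}\}_m$ is the initial log $F$-$V$-procomplex
(\cite{Ma} Definition 3.4, Proposition 3.5). Each $W_m\Lambda^\bullet$ is a
differential graded $W_m(R)$-algebra generated by $W_m\Lambda^0=W_m(S)$, by
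$dW_m(S)$ and by the closed elements $d\log q$, and $W_1\Lambda^\bullet$ is the
log de Rham complex. The operator $F$ is multiplicative and
\begin{gather*}
 FV=p,\quad FdV=d,\quad V(\omega F\eta)=V(\omega)\eta,\\
 Fd[s]=[s]^{p-1}d[s],\quad F(d\log q)=d\log q .
\end{gather*}
It follows that $Vd\omega=V(1)dV\omega=d(V(1)V\omega)=p\,dV\omega$.

Suppose that $p$ is nilpotent in $R$ and that $S\to S'$ is \'etale. Then
$W_m(S)\to W_m(S')$ is \'etale. Its formation commutes with base change in $S$
and with base change along $\pi$ and $F$ (\cite{LZ} Appendix A; see also
\cite{BMS} Theorem 10.4). By \cite{Ma} Proposition 3.7,
\begin{equation}\label{eq:etale}
 W_m\Lambda^\bullet_{(S',Q)/(R,P)}
 =W_m(S')\otimes_{W_m(S)}W_m\Lambda^\bullet_{(S,Q)/(R,P)}.
\end{equation}
These complexes glue to the complex $W_m\Lambda^\bullet_{X/Y}$ of \'etale sheaves.

\subsection{Crystals}\label{subsect:crystals}
Let $\cO_m$ be the structure sheaf of the log crystalline site of $X/W_m(Y)$,
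and let $u_m$ be the projection to the \'etale topos of $X$. A crystal $E$ is
called quasi-coherent, resp.\ flat, if each $E_T$ is so over $\cO_T$. Let
$X\to Z$ be a closed immersion into a log smooth $W_m(Y)$-scheme, with log
pd-envelope $\overline Z$. Then $E_{\overline Z}$ has an integrable connection
and
\begin{equation}\label{eq:kato}
 \bR u_{m*}E\simeq E_{\overline Z}\otimes_{\cO_Z}\Lambda^\bullet_{Z/W_m(Y)}
\end{equation}
(\cite{Ka} Theorems (6.2), (6.4)).

For a toric chart, let $U_m$ be the \'etale lift of $U$ over $\Spec(S_m,Q)$, and
let $\overline U_m$ be the pd-envelope of $U$ in $U_m$. The ideal of $U$ in
$U_m$ is generated by the pd-ideal of the base. Hence $\overline U_m$ is a
closed subscheme of $U_m$, and it equals $U_m$ if $U_m$ is flat over $W_m(R)$.
The map $\delta$ induces a morphism $W_m(U)\to U_m$, which factors through
$\overline U_m$. By the uniqueness of \'etale lifts,
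$W_m(U)=U_m\otimes_{S_m}W_m(S)$.

\section{Graded Witt vectors}\label{sect:witt}

Let $Q$ be any $P$-monoid.

\begin{defn}
For $a\in A(Q)$ we define two subgroups of $W_m(S)$ by
\[
 \cW_{m,a}=\sum_{u=0}^{m-1}V^u\delta(S_{m-u,p^ua}),\qquad
 \cN_{m,a}=\sum_{u=0}^{m-1}p^uV^u\delta(S_{m-u,p^ua}).
\]
We denote their external direct sums over $a$ by $\cW_m(Q)$ and $\cN_m(Q)$.
\end{defn}

The formula $V^j(z)V^u(z')=V^u(p^jF^{u-j}(z)z')$ for $j\le u$ shows that
$\cN_m(Q)\subset\cW_m(Q)$ are $A(Q)$-graded $S_m(Q)$-algebras.

\begin{lem}\label{lem:presentation}
Write $\langle s\rangle_u$ for $s\in S_{m-u}$, placed in the $u$-th summand of
$\bigoplus_{u=0}^{m-1}S_{m-u}$. The map $\langle s\rangle_u\mapsto V^u\delta(s)$
from this sum to $W_m(S)$ is surjective, and its kernel is generated by the
elements
\begin{equation}\label{eq:relation}
 \langle V(\xi)t^q\rangle_u-\langle \xi t^{pq}\rangle_{u+1}
 \qquad(0\le u\le m-2,\ \xi\in W_{m-u-1}(R),\ q\in Q).
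\end{equation}
The kernel of $\bigoplus_uS_{m-u,p^ua}\to\cW_{m,a}$ is generated by those
elements \eqref{eq:relation} for which $q\in Q_{p^ua}$.
\end{lem}

\begin{proof}
Surjectivity holds because $\delta$ lifts the surjection $S_m\to S$. The elements
\eqref{eq:relation} lie in the kernel because $V(\xi)[t^q]=V(\xi[t^{pq}])$.
Let $(s_u)_u$ be in the kernel and let $s_u$ be its first nonzero component.
Then $s_u$ maps to zero in $S$. So $u\le m-2$, and $s_u$ is a sum of elements
$V(\xi)t^q$, which can be taken of the same degree as $s_u$ if $s_u$ is
homogeneous. By \eqref{eq:relation} we move $s_u$ to the next summand, and we
conclude by induction.
\end{proof}

Thus $\cW_{m,a}$ and $\cN_{m,a}$ are functors of the \emph{tower} of $P$-sets
\[
 Q_a\xrightarrow{p}Q_{pa}\xrightarrow{p}\cdots\xrightarrow{p}Q_{p^{m-1}a},
\]
and these functors commute with filtered colimits. Multiplication by $t^q$ is
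induced by the map of towers which adds $p^uq$ in the $u$-th place.

\begin{lem}\label{lem:basechange}
(1) The functor $\cN_m$ commutes with filtered colimits and with localizations of
$P$-monoids.

(2) A strict morphism $Q\to Q'$ of $P$-monoids maps each $\cN_m(Q)_a$
bijectively onto the corresponding graded piece of $\cN_m(Q')$.

(3) Let $P'$ be a $P$-monoid and let $Q'$ be a $P'$-monoid of Cartier type over
$P'$. Then
\[
 \cN_m(P')\otimes_{\bZ[P']}\bZ[Q']\xrightarrow{\ \sim\ }\cN_m(Q'),
\]
and likewise for $\cW_m$. In particular, $S_m(Q)=\cN_m(Q)=\cW_m(Q)$ if $Q$ is of
Cartier type over $P$.
\end{lem}

\begin{proof}
(1) The first claim is clear. The tower of $Q-\bN q$ over $a$ is the colimit of
the towers of $Q$ over $a+n\bar q$, which gives the second.

(2) Lift $a$ to $g\in Q^\gp$. Then $Q_a\simeq\{h\in H: g+h\in Q\}$, and the
condition $g+h\in Q$ can be tested modulo units. So the two towers agree.

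(3) Let $a\in A(Q')$ have image $b$ in $Q'^\gp/P'^\gp$. The part of degree $a$
of the left side is the filtered colimit of the groups
$\cN_m(P')_{a-\bar q}\otimes t^q$ over $q\in Q'_b$. By the Cartier condition,
$Q'_{p^ub}=p^uQ'_b+P'$. Hence the tower of $Q'$ over $a$ is the filtered union
of the towers $(p^uq+P'_{p^u(a-\bar q)})_u$, and the claim follows. If $Q'_b$ is
empty, both sides vanish. For the last assertion take $P'=P$.
\end{proof}

\section{Log de Rham-Witt complex in toric cases}\label{sect:toric}

In this section $P$ and $Q$ are fine, and $A=A(Q)$ has no $p$-torsion. Nothing
else is assumed on $P\to Q$. We write
$W_m\Lambda^\bullet=W_m\Lambda^\bullet_{(S,Q)/(R,P)}$.

\subsection{Structure of the complex}
The $\bZ_{(p)}$-module $L=A\otimes\bZ_{(p)}$ is free. The log de Rham complex of
$(S_m,Q)$ over $(W_m(R),P)$ is
\[
 D_m=S_m\otimes\ext L,\qquad
 d(s\otimes\omega)=s\otimes a\wedge\omega\quad(s\in S_{m,a}).
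\]
We extend $F$ to $D_m$ by the identity on $\ext L$. Then $\delta$ and $d\log$
define morphisms of differential graded algebras $D_m\to W_m\Lambda^\bullet$
which commute with $F$ and $\pi$. We omit them from the notation.

\begin{lem}\label{lem:ideal}
Let $K_m\subset D_m$ $(m\ge1)$ be differential graded ideals stable under $F$
and $\pi$. Then the subgroups
\[
 \cK_m=\sum_{u=0}^{m-1}\bigl(V^uK_{m-u}+dV^uK_{m-u}\bigr)\subset W_m\Lambda^\bullet
\]
are differential graded ideals stable under $F$, $V$ and $\pi$.
\end{lem}

\begin{proof}
The identities of \S\ref{subsect:drw} give stability under $d,F,V,\pi$ and under
multiplication by $L$. By the Leibniz rule it remains to treat multiplication by
$V^j(s)$ with $s\in S_{m-j}$. Let $\kappa\in K_{m-u}$. If $j\ge u$, then
\[
 V^j(s)V^u(\kappa)=V^j(p^usF^{j-u}\kappa),\qquad
 V^j(s)\,dV^u(\kappa)=V^j(sF^{j-u}d\kappa).
\]
If $j\le u$, then $V^j(s)V^u(\kappa)=V^u(p^jF^{u-j}(s)\kappa)$ and
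\[
 V^j(s)\,dV^u(\kappa)=d\bigl(V^j(s)V^u(\kappa)\bigr)-V^u\bigl(F^{u-j}(ds)\kappa\bigr).
\]
All these elements lie in $\cK_m$.
\end{proof}

We call the elements of $A[1/p]\supset A$ \emph{weights}. For a weight $w$, let
$u(w)$ be the least $u\ge0$ such that $p^uw\in A$. Extending the notation of
\S\ref{sect:witt}, we put
\[
 \cW_{m,w}=\sum_{u(w)\le u<m}V^u(S_{m-u,p^uw}),\qquad
 \cN_{m,w}=\sum_{u(w)\le u<m}p^{u-u(w)}V^u(S_{m-u,p^uw}).
\]
If $\langle S_{m-u,a}\rangle_u$ is given the weight $p^{-u}a$, the relations
\eqref{eq:relation} are homogeneous. Therefore
\begin{equation}\label{eq:weights}
 W_m(S)=\bigoplus_{w\in A[1/p]}\cW_{m,w}.
\end{equation}
Let $L^+=L\oplus\bZ_{(p)}e$, with a new symbol $e$, and put
\[
 \epsilon_w=p^{u(w)}e-p^{u(w)}w\in L^+ .
\]
If $u(w)>0$, then $p^{u(w)}w$ is nonzero in $A/pA=L/pL$. So $\epsilon_w$ is
always part of a basis of $L^+$. We define
\[
 \Theta_m=\bigoplus_w\Theta_{m,w},\qquad
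 \Theta_{m,w}=\frac{\cW_{m,w}\otimes\ext L^+}
 {\cN_{m,w}\otimes(\epsilon_w\wedge\ext L^+)},
\]
with the differential $z\otimes\eta\mapsto z\otimes e\wedge\eta$. Equivalently,
$\Theta_m$ is the quotient of $W_m(S)\otimes\ext L^+$ by the elements
\begin{equation}\label{eq:theta}
 V^u(s)\otimes(p^ue-a)\wedge\eta\qquad(a\in A,\ s\in S_{m-u,a},\ \eta\in\ext L^+).
\end{equation}

\begin{thm}\label{thm:structure}
The formulas $z\otimes\omega\mapsto z\omega$ and
$z\otimes e\wedge\omega\mapsto dz\cdot\omega$, for $z\in W_m(S)$ and
$\omega\in\ext L$, define an isomorphism of complexes
\[
 \Psi:\Theta_m\xrightarrow{\ \sim\ }W_m\Lambda^\bullet .
\]
\end{thm}

\begin{proof}
The formulas define a map of complexes on $W_m(S)\otimes\ext L^+$. For
$s\in S_{m-u,a}$ we have $p^udV^u(s)=V^u(ds)=V^u(s)a$. So the map kills
\eqref{eq:theta} for $\eta\in\ext L$, and, after applying $d$, for all $\eta$.
The image of $\Psi$ is the group $\cK_m$ of Lemma \ref{lem:ideal} for $K_m=D_m$.
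It is an ideal containing $1$, so $\Psi$ is surjective. We prove injectivity in
two steps.

\emph{Case 1: $P=0$, $Q=\bN^r$, and $R$ has no $p$-torsion.}
By \eqref{eq:relation}, the term $u=u(w)$ in the definition of $\cW_{m,w}$
contains all the others. Hence $\cN_{m,w}=\cW_{m,w}$ and
\[
 \Theta_{m,w}=\cW_{m,w}\otimes\ext(L^+/\bZ_{(p)}\epsilon_w),
\]
which has no $p$-torsion. Let $\theta\in\ker\Psi$. By \eqref{eq:theta},
$p^{m-1}\theta$ is represented by some $\theta'\in W_m(S)\otimes\ext L$. For
$0\le n<m$, the map
$\pi^{m-1-n}F^n:W_m\Lambda^\bullet\to W_1\Lambda^\bullet=S\otimes\ext L$ sends
$z\omega$ to $\mathbf w_n(z)\otimes\omega$, where $\mathbf w_n$ is the $n$-th
ghost component. The ghost map is injective on $W_m(S)$. So $\theta'=0$, and
hence $\theta=0$.

\emph{Case 2: the general case.}
Choose surjections $R^\circ\to R$ and $\bN^r\to Q$, where $R^\circ$ has no
$p$-torsion. We mark with ${}^\circ$ the objects attached to the base
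$(R^\circ,0)$ and the monoid $\bN^r$. The map $D_m^\circ\to D_m$ is surjective.
Let $K_m$ be its kernel, and let $\cK_m\subset W_m\Lambda^{\circ\bullet}$ be the
ideal given by Lemma \ref{lem:ideal}.

The kernel of $S_m^\circ\to S^\circ$ surjects onto that of $S_m\to S$. So $K_m^0$
surjects onto $\ker(S^\circ\to S)$, and therefore
$\cK_m^0=\ker(W_m(S^\circ)\to W_m(S))$. Moreover $\cK_m^1$ contains
$\ker(L^\circ\to L)$. It follows that the quotients
$W_m\Lambda^{\circ\bullet}/\cK_m$, with the logarithmic derivation induced by
$Q\to L$, form a log $F$-$V$-procomplex over $(S,Q)/(R,P)$. Indeed, $P$ maps to
zero in $L$, and every other axiom is checked by lifting elements. The universal
property gives a map $W_m\Lambda^\bullet\to W_m\Lambda^{\circ\bullet}/\cK_m$.
Its composite with $W_m\Lambda^{\circ\bullet}\to W_m\Lambda^\bullet$ is the
projection, as one sees on generators. Hence the kernel of
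$W_m\Lambda^{\circ\bullet}\to W_m\Lambda^\bullet$ is contained in $\cK_m$.

By \eqref{eq:theta} there is a surjection $\Theta_m^\circ\to\Theta_m$ compatible
with $\Psi$. By Case 1 we may identify $\Theta^\circ_m$ with
$W_m\Lambda^{\circ\bullet}$. Then $\cK_m$ is spanned by classes of elements
$z\otimes\omega$ and $z\otimes e\wedge\omega$ for which $z$ maps to zero in
$W_m(S)$ or $\omega$ maps to zero in $\ext L$. These classes vanish in
$\Theta_m$, so $\Psi$ is injective.
\end{proof}

For $a\in A$ we have $\epsilon_a=e-a$ and
$\ext L^+=\ext L\oplus(\epsilon_a\wedge\ext L)$. This gives the following.

\begin{cor}\label{cor:sub}
The map $\cN_m(Q)\otimes\ext L\to W_m\Lambda^\bullet$ is injective. Its image is
a differential graded $D_m$-subalgebra, in which $dz=z\otimes a$ for
$z\in\cN_{m,a}$.
\end{cor}

\subsection{Poincar\'e lemma}
Let $M$ be an $S_m$-module with an integrable connection
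$\nabla:M\to M\otimes L$, and let $C$ be a differential graded $D_m$-module. If
$\nabla v=\sum_iv_i\otimes l_i$, the formula
\[
 \nabla(v\otimes c)=\sum_iv_i\otimes l_ic+v\otimes dc
\]
makes $M\otimes_{S_m}C$ into a complex.

\begin{prop}\label{prop:poincare}
Assume that $p$ is nilpotent in $R$, and put
$C=W_m\Lambda^\bullet/(\cN_m(Q)\otimes\ext L)$. Then $M\otimes_{S_m}C$ is
acyclic for every $(M,\nabla)$.
\end{prop}

\begin{proof}
We first describe the $D_m$-module structure of $\Theta_m$. An element $l\in L$
acts by $l\wedge$. For $s\in S_{m,a}$ we have $s\,dz=d(sz)-sz\,a$. Therefore
\begin{equation}\label{eq:action}
 s\cdot(z\otimes\eta)=sz\otimes\sigma_a(\eta),
\end{equation}
where $\sigma_a$ is the automorphism of $\ext L^+$ which fixes $L$ and sends $e$
to $e-a$. In particular, $C$ is the direct sum of differential graded
$D_m$-submodules indexed by the cosets $w_0+A$. Its piece of weight $w$ is
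$(\cW_{m,w}/\cN_{m,w})\otimes\ext L^+$ if $w\in A$, and $\Theta_{m,w}$ otherwise.

For each $w$ in a fixed coset we define a linear form
$\lambda_w:L^+\to\bZ_{(p)}$. On the coset $A$, put $\lambda_w(L)=0$ and
$\lambda_w(e)=1$. On a coset $w_0+A$ with $u=u(w_0)>0$, choose
$\lambda:L\to\bZ_{(p)}$ such that $\lambda(p^uw_0)=1$, and put
\[
 \lambda_w|_L=p^u\lambda,\qquad \lambda_w(e)=\lambda(p^uw).
\]
In the second case $\lambda_w(\epsilon_w)=0$. So in both cases the interior
product with $\lambda_w$ is well defined on the piece of weight $w$. Let $h$ be
the resulting operator on $C$. In both cases we have
\[
 \lambda_{w+a}\circ\sigma_a=\lambda_w,\qquad
 \lambda_w(L)\subset p\bZ_{(p)},\qquad \lambda_w(e)\equiv1\pmod p .
\]
By the first identity and \eqref{eq:action}, $h$ is $S_m$-linear. So it extends
to $M\otimes_{S_m}C$. For $c$ of weight $w$ we find
\[
 (\nabla h+h\nabla)(v\otimes c)
 =\lambda_w(e)\,v\otimes c+\sum_i\lambda_w(l_i)\,v_i\otimes c .
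\]
Thus $\nabla h+h\nabla$ is the identity modulo $p$. Since $p$ is nilpotent in
$W_m(R)$, it is an automorphism of the complex. It is also homotopic to zero.
\end{proof}

\section{The crystal \texorpdfstring{$\cE_m$}{Em}}\label{sect:crystal}

From now on $f:X\to Y$ is log smooth and $p$ is nilpotent on $Y$.

\subsection{Crystals attached to graded modules}
In this subsection $Y=\Spec(R,P)$.

\begin{defn}
An \emph{admissible functor} $M$ assigns functorially to each $P$-monoid $Q$ an
$A(Q)$-graded $S_m(Q)$-module $M(Q)$, in such a way that assertions (1) and (2)
of Lemma \ref{lem:basechange} hold for $M$.
\end{defn}

For example, $S_m$ and $\cN_m$ are admissible.

\begin{lem}\label{lem:strict}
Let $M$ be admissible. If a morphism $Q\to Q'$ of $P$-monoids is a localization
followed by a strict morphism, then $S_m(Q')\otimes_{S_m(Q)}M(Q)=M(Q')$.
\end{lem}

\begin{proof}
We may assume that the morphism is strict, so that
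$Q'=Q\oplus_{Q^\times}Q'^\times$. The left side is then the module of
$Q^\times$-coinvariants of
\[
 \bigoplus_{(a,v)\in A(Q)\times Q'^\times}M(Q)_a\otimes t^v .
\]
Here $g\in Q^\times$ moves the index $(a,v)$ to $(a+\bar g,v-g)$. This action on
indices is free because $H\to Q'^\gp$ is injective, and its set of orbits is
$A(Q')$. Each summand maps bijectively to the corresponding piece of $M(Q')$.
\end{proof}

\begin{prop}\label{prop:crystal}
An admissible functor $M$ defines, functorially in $M$, a quasi-coherent crystal
$M^{\mathrm{cr}}$ on $X/W_m(Y)$ with the following property. If $T$ is a log
pd-thickening and $\beta:Q\to\cM_T$ is a chart over $P$ by a $P$-monoid, there
is a canonical isomorphism
\[
 \beta_*:\cO_T\otimes_{S_m(Q)}M(Q)\xrightarrow{\ \sim\ }M^{\mathrm{cr}}_T .
\]
On a toric chart, the connection of $M^{\mathrm{cr}}_{\overline U_m}$ is given by
$\nabla z=z\otimes a$ for $z\in M(Q)_a$.
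\end{prop}

\begin{proof}
For any homomorphism $\theta:P\to Q$, injective or not, the monoid
$\widetilde Q=Q\oplus H$ is a $P$-monoid via $c\mapsto(\theta(c),c)$. The
projection $\widetilde Q\to Q$ is strict and compatible with the maps from $P$.
In particular, $\widetilde{\cM}_T\to\cM_T\to\cO_T$ defines a homomorphism
$S_m(\widetilde{\cM}_T)\to\cO_T$. We let $M^{\mathrm{cr}}_T$ be the sheaf
associated with the presheaf
\begin{equation}\label{eq:crystal}
 \cO_T\otimes_{S_m(\widetilde{\cM}_T)}M(\widetilde{\cM}_T).
\end{equation}
Its stalks are given by the same formula. For a chart $\beta$, apply Lemma
\ref{lem:strict} to the two morphisms
$Q\leftarrow\widetilde Q\to\widetilde{\cM}_{T,\bar x}$. This gives the
isomorphism $\beta_*$. Such charts exist locally on $T$, and they pull back to
charts under the morphisms of the crystalline site. So $M^{\mathrm{cr}}$ is a
quasi-coherent crystal.

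Suppose that two charts are related by $\beta_2(q)=\chi(\bar q)\beta_1(q)$, with
$\chi:A(Q)\to\cO_T^\times$. They factor through the chart $(\beta_1,\chi)$
defined on $Q\oplus A(Q)$, by means of $i_1(q)=(q,0)$ and $i_2(q)=(q,\bar q)$.
Let $z\in M(Q)_a$. The elements $i_2(z)$ and $t^{(0,a)}i_1(z)$ have the same
degree, and both map to $z$ under the strict projection $Q\oplus A(Q)\to Q$. So
they are equal, and $\beta_{2*}(z)=\chi(a)\beta_{1*}(z)$. Apply this to the two
charts on the first infinitesimal neighbourhood of the log diagonal. There
$\chi(a)=1+d\log a$, and we obtain the formula for $\nabla$.
\end{proof}

\subsection{General base}
Now let $Y$ be arbitrary.

\begin{prop-def}\label{prop:Em}
There is a canonical quasi-coherent crystal of $\cO_m$-algebras $\cE_m$ on
$X/W_m(Y)$ which restricts to $\cN_m^{\mathrm{cr}}$ over every $\Spec(R,P)$ strict
\'etale over $Y$. There is also a canonical homomorphism of $W_m(\cO_X)$-algebras
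\[
 \ev:(\cE_m)_{W_m(X)}\to W_m(\cO_X),
\]
which on a toric chart is induced by the inclusion $\cN_m(Q)\subset W_m(S)$.
\end{prop-def}

\begin{proof}
Define $(\cE_m)_T$ by \eqref{eq:crystal} for $M=\cN_m$, using the sections of
$(f^{-1}\cO_Y,f^{-1}\cM_Y)$ in place of $(R,P)$. We must show that the stalks do
not change when $(R,P)$ is replaced by $(\cO_{Y,\bar y},\cM_{Y,\bar y})$.

First we change the ring. The module $\cN_{m,a}$ is the image of a
$W_m(R)$-linear map $\bigoplus_uF^u_*S_{m-u,p^ua}\to W_m(S)$. If $R\to R'$ is
\'etale, the source and the target commute with the flat base change
$W_m(R)\to W_m(R')$, by \S\ref{subsect:drw}. So does $\cN_m$. Passing to the
colimit, we may replace $R$ by $\cO_{Y,\bar y}$.

Next we replace $P$ by $P'=P\oplus_{\alpha^{-1}(R^\times)}R^\times=\cM_{Y,\bar y}$.
Let $\theta:P'\to Q$ be the map to a stalk $Q$ of $\cM_T$. A $W_n(R)$-algebra map
from $S_n(Q\oplus H)$ to a ring $B$ is a pair of homomorphisms $\beta:Q\to B$ and
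$\chi:H\to B^\times$ such that $\beta(\theta(c))\chi(c)=[\alpha(c)]$ for
$c\in P$. Such a $\chi$ extends uniquely to $P'^\gp$ with the same property, by
$\chi(v)=[v]\beta(\theta(v))^{-1}$ for $v\in R^\times$. Hence the rings
$S_n(\widetilde Q)$, with their gradings by $A(\widetilde Q)=Q^\gp$ and the maps
$\delta$, are the same for $P$ and $P'$. The same then holds for
$\cN_m(\widetilde Q)$.

Finally, the Teichm\"uller map $\cM_X\to\cM_{W_m(X)}$ is strict. By Lemma
\ref{lem:strict}, we may use $\widetilde{\cM}_X$ in \eqref{eq:crystal} when
$T=W_m(X)$. Then $\ev$ is induced by
$\cN_m(\widetilde{\cM}_X)\to W_m(S_1(\widetilde{\cM}_X))\to W_m(\cO_X)$.
\end{proof}

\section{Comparison theorem}\label{sect:comparison}

\subsection{Comparison morphism}
We add coefficients to the construction of \cite{Ma} \S6.2 and \cite{HS} \S1.3,
as is done without log structures in \cite{Et} and \cite{LZ}. Let $E$ be a
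quasi-coherent crystal, and write $E\otimes W_m\Lambda^\bullet_{X/Y}$ for
$E_{W_m(X)}\otimes_{W_m(\cO_X)}W_m\Lambda^\bullet_{X/Y}$.

Suppose first that $X\to Z$ is as in \S\ref{subsect:crystals} and extends to a
$W_m(Y)$-morphism $W_m(X)\to Z$. The extension factors through $\overline Z$.
As in \cite{Ma} \S6, it induces a morphism of differential graded algebras
\[
 \cO_{\overline Z}\otimes\Lambda^\bullet_{Z/W_m(Y)}\to W_m\Lambda^\bullet_{X/Y}.
\]
We tensor it with $E_{\overline Z}$ and use \eqref{eq:kato}. This gives a
differential on $E\otimes W_m\Lambda^\bullet_{X/Y}$ and a morphism
\[
 b_E:\bR u_{m*}E\to E\otimes W_m\Lambda^\bullet_{X/Y}.
\]
Both are compatible with morphisms of the $Z$ under $W_m(X)$. By taking products,
we see that they do not depend on $Z$. In general we apply the construction to
the \v Cech nerve of a covering by toric charts, embedded in the products of the
$U_m$, and use cohomological descent. The morphism $b_E$ is functorial in $E$
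and compatible with \'etale localization, and $b_{\cO_m}$ is \eqref{eq:matsuue}.

By Corollary \ref{cor:sub} and Proposition \ref{prop:crystal}, the map $\ev$
commutes with the differentials. So we can define
\[
 c_E:\bR u_{m*}(E\otimes\cE_m)\xrightarrow{b_{E\otimes\cE_m}}
 (E\otimes\cE_m)\otimes W_m\Lambda^\bullet_{X/Y}
 \xrightarrow{\ \ev\ }E\otimes W_m\Lambda^\bullet_{X/Y}.
\]
Its composite with the map induced by the unit $\cO_m\to\cE_m$ is $b_E$.

\subsection{General case}

\begin{thm}\label{thm:main}
Let $X\to Y$ be any log smooth morphism of fine log schemes such that $p$ is
nilpotent on $Y$. For every $m\ge1$ and every flat quasi-coherent crystal $E$ on
$X/W_m(Y)$, the morphism
\[
 c_E:\bR u_{m*}(E\otimes\cE_m)\to E\otimes W_m\Lambda^\bullet_{X/Y}
\]
is an isomorphism. In particular,
$\bR u_{m*}\cE_m\simeq W_m\Lambda^\bullet_{X/Y}$.
\end{thm}

\begin{proof}
We may work on a toric chart $U$ and take $Z=U_m$. Every affine scheme \'etale
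over $U$ is again a toric chart, so it suffices to consider global sections. Put
\[
 S'_m=\Gamma(U_m,\cO),\qquad \overline S_m=\Gamma(\overline U_m,\cO),\qquad
 M=\Gamma(\overline U_m,E).
\]
In the notation of \S\ref{sect:toric} we have an exact sequence
\begin{equation}\label{eq:ses}
 0\to\cN_m(Q)\otimes\ext L\to W_m\Lambda^\bullet\to C\to0 .
\end{equation}
It stays exact after the flat base change $S_m\to S'_m$. By \eqref{eq:etale}, its
middle term then becomes $\Gamma(U,W_m\Lambda^\bullet_{X/Y})$. The ring $S'_m$
acts on this term, and hence on the other two, through its quotient
$\overline S_m$. Since $M$ is flat over $\overline S_m$, we obtain an exact
sequence of complexes
\[
 0\to M\otimes_{S_m}\cN_m(Q)\otimes\ext L\to M\otimes_{S_m}W_m\Lambda^\bullet
 \to M\otimes_{S_m}C\to0 .
\]
By Proposition \ref{prop:crystal} and Proposition-Definition \ref{prop:Em}, the
first map represents $c_E$. The last term is acyclic by Proposition
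\ref{prop:poincare}.
\end{proof}

\subsection{Cartier type case}

\begin{cor}\label{cor:cartier}
(1) If $f$ is of Cartier type, then $\cO_m\simeq\cE_m$, and $b_E$ is an
isomorphism for every quasi-coherent crystal $E$.

(2) If $f$ is integral and $\cO_m\to\cE_m$ is an isomorphism for some $m\ge3$,
then $f$ is of Cartier type.
\end{cor}

\begin{proof}
(1) By Lemma \ref{lem:basechange} (3), $S_m(Q)=\cN_m(Q)=\cW_m(Q)$ in local
charts. So the first term of \eqref{eq:ses} is the whole part of weights in $A$.
The sequence therefore splits, and the flatness of $E$ is not needed.

(2) Take a chart local at $x$, and localize $R$ at the image of $x$. Since $Q$ is
fine and $P\to Q$ is local and integral, each nonempty fibre has the form
$Q_a=q_a+P$. So a homogeneous element of $S_m$ which is invertible at $x$ is a
unit. It follows that a graded $S_m$-module whose stalk at $x$ vanishes is zero.
Hence $S_m\to\cN_m(Q)$ is bijective. The Witt coordinates of $\xi[t^q]$ are
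$(\xi_jt^{p^jq})_j$, so $\delta$ is also injective on each $S_{m-1,a}$.

Suppose that $Q_{pa}\ne\emptyset$. Then $pV[t^{q_{pa}}]=\delta(s)$ for some
$s\in S_{m,a}$, and $s$ maps to zero in $S$. Let $k$ be the residue field of $R$.
Since $m\ge3$, we have $p\ne0$ in $W_{m-1}(k)$. Thus $s\ne0$, the fibre $Q_a$ is
nonempty, and $s=V(\xi)t^{q_a}$ for some $\xi$. Put $c=pq_a-q_{pa}\in P$. We
obtain $p=\xi[\alpha(c)]$ in $W_{m-1}(R)$. So $\alpha(c)$ is nonzero in $k$ and
$c$ is a unit. This means that $Q_{pa}=pQ_a+P$.
\end{proof}

\section{Comparison of hypercohomology with constant coefficients}
\label{sect:global}

In this section $Y=\Spec(R,P)$, where $R$ is Noetherian and $P$ is an fs monoid
with $H=P^\gp$ torsion free. We assume that $X$ is fs and quasi-compact, and that
$X\to Y$ is log smooth and integral. We say that $X/Y$ has the \emph{comparison
property} if \eqref{eq:global} is bijective for every $m$.

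\subsection{Statement}
For a $P$-monoid $Q$ and an integer $n\ge1$, put
\[
 Q^{(n)}=\{g\in Q^\gp\oplus_H\tfrac1nH : ng\in Q\},\qquad
 Q^{(\infty)}=\bigcup_nQ^{(n)} .
\]
In particular $P^{(n)}=\frac1nP$. For $n\le\infty$ put $R_m^{(n)}=S_m(P^{(n)})$.
By a \emph{geometric point} $y$ we mean a homomorphism from $R_1^{(\infty)}$ to
an algebraically closed field $k$. For finite $n$ it defines a log point
$y^{(n)}=\Spec(k,P^{(n)})$ over $Y$. Let $X_y^{(n)}$ be the base change of $X$ to
$y^{(n)}$ in the category of fs log schemes. We write $H^*_\dR(X_y^{(n)})$ for
its log de Rham cohomology over $y^{(n)}$.

\begin{thm}\label{thm:global}
Consider the following conditions.

(a) For all $y$ and $n$, the map $H^*_\dR(X_y^{(1)})\to H^*_\dR(X_y^{(n)})$ is
bijective.

(b) For all $y$ and $n$, $X_y^{(n)}/y^{(n)}$ has the comparison property.

(c) $X/Y$ has the comparison property.

\noindent
Then (a) and (b) are equivalent, and they imply (c). All three are equivalent if
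\begin{equation}\label{eq:H}
 [\alpha(c)]\text{ is a nonzerodivisor in }W_n(R)/p^uW_n(R)
 \text{ for all }c\in P\text{ and }n,u\ge1 .
\end{equation}
\end{thm}

\begin{rem}
Condition \eqref{eq:H} holds in the following two cases.

(1) $R$ is smooth over $R_0[P]$ for some ring $R_0$. By \S\ref{subsect:drw} we
reduce to $R=R_0[P']$ with $P'=P\oplus\bN^r$. Then \eqref{eq:weights} reads
$W_n(R)\simeq\bigoplus_wW_{n-u(w)}(R_0)$, where $w\in P'[1/p]$ and $u(w)<n$.
Multiplication by $[t^c]$ maps the summand $w$ isomorphically to the summand
$w+c$, so it is split injective.

(2) $R$ is a normal domain of characteristic $p$ and $0\notin\alpha(P)$. Here
$p^uW_n(R)$ consists of the vectors whose first $u$ coordinates vanish and whose
other coordinates are $p^u$-th powers. The claim follows because an element of
$R$ which is a $p^u$-th power in the fraction field is one in $R$.
\end{rem}

If $X$ is proper and (c) holds, then passing to the limit as in \cite{Ma} Theorem
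2.11 gives $H^*_{\logcrys}(X/W(R,P))\simeq\mathbb H^*(X,W\Lambda^\bullet_{X/Y})$.

\subsection{Kummer base change}
Fix a finite covering of $X$ by toric charts over $(R,P)$ in which $Q$ is
saturated and integral over $P$. For such a $Q$ and finite $n$, the monoid
$Q^{(n)}$ is the saturation of $Q\oplus_PP^{(n)}$. Multiplication by $n$
identifies its fibre over $a\in A(Q)$ with $Q_{na}$, so $Q^{(n)}$ is integral
over $P^{(n)}$. Hence $Q^{(\infty)}$ is integral over $P^{(\infty)}$. It is even
of Cartier type over $P^{(\infty)}$, because $Q^{(\infty)}$ is saturated and
$H\otimes\mathbb Q$ is divisible. We also have $Q^{(\infty)}\cap Q^\gp=Q$.

For $n\le\infty$ let $\Gamma_n=(P^{(n)})^\gp/H$. For any $P$-monoid $Q$ we have
$A(Q^{(n)})=A(Q)\oplus\Gamma_n$. The construction $Q\mapsto Q^{(n)}$ commutes
with filtered colimits and localizations, and a strict morphism induces
bijections on the fibres of $Q^{(n)}$. Hence
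\[
 C^{(n)}:Q\mapsto S_m(Q^{(n)}),\qquad Q\mapsto\cN_m(Q^{(\infty)})
\]
are admissible functors, with an additional grading by $\Gamma_n$, resp.\
$\Gamma_\infty$. Below, degrees refer to this additional grading. On our charts
$C^{(n)}$ is flat over $R_m^{(n)}$, and it is the part of $C^{(\infty)}$ with
degrees in $\Gamma_n$. For an admissible functor $M$ we write
\[
 \bR\Gamma(M)=\bR\Gamma_{\logcrys}(X/W_m(Y),M^{\mathrm{cr}}).
\]
We put $K^{(n)}=\bR\Gamma(C^{(n)})$. For $n\mid n'$, let $\Delta(n,n')$ be the
cone of $K^{(n)}\Lotimes_{R_m^{(n)}}R_m^{(n')}\to K^{(n')}$.

\begin{lem}\label{lem:RGamma}
(1) The functor $\bR\Gamma$ commutes with filtered colimits. It takes a complex
$0\to M'\to M\to M''\to0$ which is exact on our charts to an exact triangle.

(2) For an $R_m^{(n)}$-module $G$ we have
$K^{(n)}\Lotimes_{R_m^{(n)}}G\simeq\bR\Gamma(C^{(n)}\otimes_{R_m^{(n)}}G)$.

(3) Let $n\mid n'<\infty$. For a geometric point $y$, the complex
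$K^{(n)}\Lotimes_{R_m^{(n)}}k$ computes $H^*_\dR(X_y^{(n)})$. Moreover
$\Delta(n,n')=0$ if and only if $H^*_\dR(X_y^{(n)})\to H^*_\dR(X_y^{(n')})$ is
bijective for all $y$.
\end{lem}

\begin{proof}
For (1) and (2), the Mayer-Vietoris sequence reduces us to affine $X$. Then $X$
has a log smooth lift $X_m$, which is \'etale locally isomorphic to the lifts of
our charts (\cite{Ka} (3.14)). It is flat over $W_m(R)$, so it is its own
pd-envelope. Thus $\bR\Gamma(M)$ is the bounded complex
$\Gamma(X_m,M^{\mathrm{cr}}\otimes\Lambda^\bullet_{X_m/W_m(Y)})$. For $M=C^{(n)}$
its terms are flat over $R_m^{(n)}$. This gives (1) and (2).

The crystal attached to $C^{(n)}\otimes_{R_m^{(n)}}k$ is killed by $VW_{m-1}(R)$.
By \eqref{eq:kato}, its cohomology is the de Rham cohomology of its value on $X$.
This value is the direct image of the structure sheaf of $X_y^{(n)}$, which
proves the first part of (3). For the second part, note that
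$R_m^{(n')}\to R_1^{(n')}$ has nilpotent kernel, and that every point of
$\Spec R_1^{(n')}$ lies under a geometric point. It remains to use that a complex
over a Noetherian ring vanishes if all its derived fibres vanish (\cite{Ne}
Lemma 2.12).
\end{proof}

The ring $B_m=\cN_m(P^{(\infty)})$ is a $\Gamma_\infty$-graded
$R_m^{(\infty)}$-algebra which depends only on the base. Its part of degree $0$
is $W_m(R)$.

\begin{prop}\label{prop:root}
The crystal $\cE_m$ is attached to the part of degree $0$ of
$C^{(\infty)}\otimes_{R_m^{(\infty)}}B_m$. Consequently
\[
 \mathbb H^i(X,W_m\Lambda^\bullet_{X/Y})\simeq
 H^i\bigl(K^{(\infty)}\Lotimes_{R_m^{(\infty)}}B_m\bigr)_0 ,
\]
and \eqref{eq:global} is the part of degree $0$ of the map induced by
$R_m^{(\infty)}\to B_m$.
\end{prop}

\begin{proof}
Consider the natural maps
\[
 C^{(\infty)}(Q)\otimes_{R_m^{(\infty)}}B_m\longrightarrow\cN_m(Q^{(\infty)})
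 \longleftarrow\cN_m(Q).
\]
On our charts the first is bijective by Lemma \ref{lem:basechange} (3). The
second is a bijection onto the part of degree $0$, since
$Q^{(\infty)}\cap Q^\gp=Q$. Now apply Theorem \ref{thm:main} and Lemma
\ref{lem:RGamma} (2).
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(c) and (a)$\Rightarrow$(b)]
By Lemma \ref{lem:RGamma}, condition (a) gives $\Delta(1,n)=0$ for all finite
$n$, hence also for $n=\infty$. So the map
\[
 C^{(1)}\otimes_{W_m(R)}B_m\to C^{(\infty)}\otimes_{R_m^{(\infty)}}B_m
\]
induces an isomorphism on $\bR\Gamma$. Its direct summand of degree $0$ is the
unit $\cO_m\to\cE_m$. This proves (c). Condition (a) passes from $X/Y$ to each
$X_y^{(n)}/y^{(n)}$, so (b) follows too.
\end{proof}

\subsection{Necessity for the fibres}

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
Fix $y$ and replace $Y$ by $y^{(1)}$. After localizing $P$ and splitting off its
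units, we may assume that $R=k$, that $P$ is sharp and that
$\alpha(P\setminus\{0\})=0$. We drop the subscript $y$.

Let $N\ge1$ kill the torsion of $Q^\gp/(\Phi^\gp+H)$ for each of our charts $Q$
and each face $\Phi$ of $Q$. We claim that $Q^{(\infty)}=Q^{(N)}+P^{(\infty)}$.
Let $g\in Q^{(\infty)}$, and let $\Phi$ be the smallest face of $Q$ containing a
positive multiple of $g$. If $0\ne c\in\Phi\cap P$, then $c$ is not a unit of
$Q$. Subtracting from $g$ the largest possible rational multiple of $c$ makes
$\Phi$ smaller. So we may assume that $\Phi\cap P=0$. Then $\Phi^\gp\cap H=0$ by
integrality. By the choice of $N$, there is $\phi\in\Phi^\gp$ with
$Ng-\phi\in H\otimes\mathbb Q$. A multiple of this difference lies in
$\Phi^\gp\cap H$, so it is zero. Thus $Ng\in Q$, which proves the claim. Since
$Q^{(N)}$ is integral over $P^{(N)}$, we obtain
\[
 C^{(\infty)}=C^{(N)}\otimes_{R_m^{(N)}}R_m^{(\infty)}
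\]
on our charts. Put
\[
 \overline C=C^{(N)}\otimes_{R_m^{(N)}}W_m(k)
 =\bigoplus_{\gamma\in\Gamma_N}\overline C_\gamma ,
\]
where $t^c\mapsto0$ for $0\ne c\in P^{(N)}$. On our charts it is flat over $W_m(k)$.

Let $n=N+1$. Let $R'\to B'$ be the map $R_m^{(\infty)}\to B_m$ formed over the
base $(k,P^{(n)})$. It is graded by $\Gamma_\infty/\Gamma_n$, and
\[
 R'=W_m(k)\otimes_{\bZ[P^{(n)}]}\bZ[P^{(\infty)}].
\]
Since $c/N\in c/n+P^{(\infty)}$ for $c\in P$, the map $R_m^{(N)}\to R'$ factors
through $W_m(k)$. Therefore, for any $R'$-module $G$,
\[
 C^{(\infty)}\otimes_{R_m^{(\infty)}}G=\overline C\otimes_{W_m(k)}G .
\]
Pull-back along the finite morphism $X^{(n)}\to X$ identifies the cohomology of
this crystal with that of the corresponding crystal on $X^{(n)}$, because on
charts the two are computed by the same de Rham complex. By Proposition
\ref{prop:root}, the cone of the comparison map of $X^{(n)}$ is thus
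\[
 \bigoplus_{\gamma\in\Gamma_N}\bR\Gamma(\overline C_\gamma)\Lotimes_{W_m(k)}
 \operatorname{Cone}(R'_{-\gamma}\to B'_{-\gamma}).
\]
It vanishes by (b). Let $0\ne\gamma\in\Gamma_N$. As $n$ is prime to $N$, $\gamma$
is nonzero in $\Gamma_\infty/\Gamma_n$. So $R'_{-\gamma}$ is a nonzero free
$W_m(k)$-module with a basis of nilpotent monomials $t^c$. For large $m$, the
element $p^{m-1}t^c$ maps to $V^{m-1}[t^{p^{m-1}c}]=0$ in $B'$. Hence the second
factor is nonzero. Over the Artinian local ring $W_m(k)$, the derived tensor
product of two nonzero complexes is nonzero. We conclude that
\begin{equation}\label{eq:trivial}
 \bR\Gamma(\overline C_\gamma)=0\qquad(0\ne\gamma\in\Gamma_N)
\end{equation}
for large $m$, and then for $m=1$ by reduction.

Now let $m=1$ and $l\mid N$. The maximal ideal of the Artinian ring
$R''=R_1^{(N)}\otimes_{R_1^{(l)}}k$ has a finite filtration by graded ideals,
whose quotients are copies of $k$ placed in degrees outside $\Gamma_l$. On our
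charts, $C^{(l)}\otimes_{R_1^{(l)}}k$ is the part of
$C^{(N)}\otimes_{R_1^{(N)}}R''$ with degrees in $\Gamma_l$. By flatness, the
kernel and the cokernel of $C^{(l)}\otimes_{R_1^{(l)}}k\to\overline C$ are
therefore successive extensions of functors $\overline C_\gamma$ with
$\gamma\notin\Gamma_l$. By \eqref{eq:trivial}, the map
$H^*_\dR(X^{(l)})\to H^*_\dR(X^{(N)})$ is bijective. Since $N$ may be replaced by
any multiple, (a) follows.
\end{proof}

\begin{rem}
The proof shows that (a) is also equivalent to \eqref{eq:trivial} for $m=1$ at
every geometric point. This says that the group scheme
$\operatorname{Hom}(\Gamma_N,\mathbb G_m)$ acts trivially on
$H^*_\dR(X_y^{(N)})$. In this sense (a) is an analogue of the unipotence of
monodromy.
\end{rem}

\subsection{Necessity for the family}
We now assume \eqref{eq:H}. Let $\cN^{\le u}_m\subset\cN_m$ be the admissible
subfunctor defined by the terms of index at most $u$ in the definition of
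$\cN_{m,a}$. Put $I_u=p^uW_{m-u}(R)$. We regard it as an $R_m^{(p^u)}$-module
through the homomorphism
\[
 R_m^{(p^u)}\to W_{m-u}(R),\qquad \xi t^{c/p^u}\mapsto F^u(\xi)[\alpha(c)].
\]

\begin{lem}\label{lem:filtration}
On our charts we have $S_m=\cN_m^{\le0}$. For $1\le u<m$, the map
$\xi\otimes t^g\mapsto V^u(\xi[t^{p^ug}])$ gives a complex
\[
 0\to I_u\otimes_{R_m^{(p^{u-1})}}C^{(p^{u-1})}\to
 I_u\otimes_{R_m^{(p^u)}}C^{(p^u)}\to\cN_m^{\le u}/\cN_m^{\le u-1}\to0
\]
which is exact on our charts.
\end{lem}

\begin{proof}
The last map is surjective by definition, and the composite vanishes by
\eqref{eq:relation}. Fix $a\in A(Q)$. All terms are functors of the tower over
$a$ which commute with filtered colimits. Since $Q$ is integral over $P$, this
tower is a filtered union of towers which are empty in the places $j<j_0$, for
some $j_0$, and equal to $q_j+P$ in the places $j\ge j_0$. So we may assume that
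it has this form.

For $j>j_0$ put $\tau_j=[\alpha(pq_{j-1}-q_j)]$. By Lemma
\ref{lem:presentation}, $\cW_{m,a}$ is the quotient of
$\bigoplus_{j\ge j_0}W_{m-j}(R)$ by the elements
\[
 \rho=\sum_{j>j_0}\bigl(\langle V\xi_j\rangle_{j-1}-\langle\tau_j\xi_j\rangle_j\bigr).
\]
The $\tau_j$ are nonzerodivisors, by \eqref{eq:H} and the nilpotence of $p$.
Suppose that $\rho$ has no component in the places $j>u$. By descending
induction, $\xi_j=0$ for $j>u$. So the $u$-th component of $\rho$ is
$-\tau_u\xi_u$ if $u>j_0$, and zero if $u=j_0$. This proves the first assertion,
and the second for $u\le j_0$. For $u>j_0$, the first map of the complex is the
injection $\tau_u:I_u\to I_u$. We have just seen that the kernel of the second
map lies in $I_u\cap\tau_uW_{m-u}(R)$, which equals $\tau_uI_u$ by \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a)]
Write $\Delta_u=\Delta(p^{u-1},p^u)$. By Lemma \ref{lem:RGamma} (3), its
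vanishing does not depend on $m$. By Theorem \ref{thm:main} and Lemmas
\ref{lem:RGamma} and \ref{lem:filtration}, the cone of the comparison map at
level $m$ is a successive extension of the complexes
\[
 \Delta_u\Lotimes_{R_m^{(p^u)}}I_u\qquad(1\le u<m).
\]
Suppose that some $\Delta_u$ is nonzero, and take $u$ minimal. Choose a
geometric point $y$ at which its derived fibre is nonzero, and let $\mathfrak p$
be the prime of $R$ under $y$. Let $m>u$ be minimal such that $p^u\ne0$ in
$W_{m-u}(R_{\mathfrak p})$. Then $(I_j)_{\mathfrak p}=0$ for $u<j<m$. So the
localization of the cone at $\mathfrak p$ is
$\Delta_u\Lotimes(I_u)_{\mathfrak p}$. The module $(I_u)_{\mathfrak p}$ is
isomorphic to a nonzero quotient ring $G$ of $W_{m-u}(R_{\mathfrak p})$. The
composite
\[
 R_m^{(p^u)}\to G\to k\xrightarrow{\ \mathrm{Frob}^{-u}\ }k
\]
is the map given by $y$. Hence $\Delta_u\Lotimes G\ne0$, contrary to (c). We
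conclude that $\Delta(1,p^u)=0$ for all $u$.

It remains to pass to arbitrary $n$. We have
$\Delta(1,n)=\bigoplus_{\gamma\in\Gamma_n}\Delta^\gamma$, where $\Delta^\gamma$
is the cone of
\[
 \bR\Gamma\bigl(C^{(1)}\otimes_{W_m(R)}(R_m^{(\infty)})_\gamma\bigr)
 \to\bR\Gamma(C^{(\infty)}_\gamma).
\]
We know that $\Delta^\gamma=0$ when the order of $\gamma$ is a power of $p$. The
monoid $P^{(\infty)}$ and the monoids $Q^{(\infty)}$ of our charts are defined by
finitely many inequalities $\ell\ge0$, where $\ell$ takes integral values on $H$,
resp.\ $Q^\gp$. On elements of degree $\gamma\in\Gamma_n$, these forms take
values in $\frac1n\bZ$. Let $\varepsilon\in P^{(\infty)}$ satisfy
$\ell(\varepsilon)<1/n$ for all of them. Then translation by $\varepsilon$ is a
bijection from the elements of degree $\gamma$ to those of degree
$\gamma+\varepsilon$, in each of these monoids. So multiplication by
$t^\varepsilon$ gives $\Delta^\gamma\simeq\Delta^{\gamma+\varepsilon}$. Since
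$H[1/p]$ is dense in $H\otimes\mathbb Q$ and $P$ spans $H$, we can choose
$\varepsilon$ so that $\gamma+\varepsilon$ has $p$-power order. Thus
$\Delta(1,n)=0$, and (a) follows from Lemma \ref{lem:RGamma} (3).
\end{proof}

This completes the proof of Theorem \ref{thm:global}.

\subsection{Log blow-ups of semistable log schemes}

\begin{cor}\label{cor:blowup}
Let $X_0$ be a quasi-compact semistable log scheme over $\Spec(R,\bN)$, in the
sense of \cite{Ma} Definition 2.4, and let $X\to X_0$ be a log blow-up in the
category of fs log schemes. Then $X$ has the comparison property over
$\Spec(R,\bN)$.
\end{cor}

\begin{proof}
Every morphism to this base is integral (\cite{Ka} (4.4)). We check (a). The
underlying scheme and the log de Rham complex of $X_{0,y}^{(n)}$ do not depend on
$n$. The morphism $g:X_y^{(n)}\to X_{0,y}^{(n)}$ is log \'etale. \'Etale locally
it is a fibre of a proper birational morphism of toric varieties which are flat
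over $\Spec k[\frac1n\bN]$. The derived direct image of the structure sheaf
under such a toric morphism is the structure sheaf (\cite{Fu} \S3.5). By base
change, $\bR g_*\cO=\cO$. The projection formula now gives
$H^*_\dR(X_{0,y}^{(n)})\simeq H^*_\dR(X_y^{(n)})$.
\end{proof}

\begin{rem}
In Corollary \ref{cor:blowup} the morphism \eqref{eq:matsuue} need not be an
isomorphism. Let $p$ be odd, and blow up a node of a semistable curve over the
standard log point. At a general point of the exceptional component there is a
toric chart with $S_2=W_2(k)[s,z^{\pm1}]/(s^2)$ and $ds=0$. The section $ps$ of
$u_{2*}\cO_2$ is nonzero, and it maps to zero in $W_2(\cO_X)$.
\end{rem}

\end{document}
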